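\documentclass[10pt, leqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\Her{\mathcal H}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\let\phi=\varphi
\let\hat=\widehat

\title{\bf Zorboska's problem on the boundedness of composition operators on weighted Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.} We determine the weights $\beta = (\beta_n)$ for which every analytic self-map of the unit disk that belongs to $H^2(\beta)$ induces a bounded composition operator on $H^2(\beta)$. They are the slowly oscillating weights which either are essentially decreasing or satisfy $\sum n^2/\beta_n < \infty$. This solves a problem of N.~Zorboska. We also prove that all self-maps fixing the origin induce bounded operators if and only if $\beta$ is weakly decreasing, and we describe the pairs of weights for which all composition operators map $H^2(\beta)$ into $H^2(\gamma)$.

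\section{Introduction}

By a \emph{weight} we mean a sequence $\beta = (\beta_n)_{n \geq 0}$ of positive numbers with
\begin{equation} \label{weight}
\liminf_{n \to \infty} \beta_n^{1/n} \geq 1 \, .
\end{equation}
The power series $f(z) = \sum_{n \geq 0} \hat f(n) z^n$ for which
\[
\| f \|_\beta^2 := \sum_{n=0}^\infty |\hat f(n)|^2 \beta_n < \infty
\]
then converge in the unit disk $\D$, and they form the weighted Hardy space $H^2(\beta)$. A non-constant analytic map $\phi \colon \D \to \D$ is called a \emph{symbol}, and $C_\phi f = f \circ \phi$ is its composition operator.

If $C_\phi$ is bounded on $H^2(\beta)$, then $\phi = C_\phi(z)$ lies in $H^2(\beta)$. In her thesis, N.~Zorboska asked for which weights this trivial necessary condition is also sufficient (\cite[Problem~2]{Zorboska}; see \cite{LLQR-questions}). Our main result is the complete answer.

\begin{theorem} \label{main}
For any weight $\beta$, the two properties below are equivalent:
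\begin{itemize}
\item[$1)$] every symbol $\phi \in H^2(\beta)$ induces a bounded composition operator on $H^2(\beta)$;
\item[$2)$] $\beta$ is slowly oscillating, and either $\beta$ is essentially decreasing or
\begin{equation} \label{small}
\sum_{n=1}^\infty \frac{n^2}{\beta_n} < \infty \, .
\end{equation}
\end{itemize}
\end{theorem}

The terms used for weights are explained in Definition~\ref{def}. For $\beta_n = (n+1)^\nu$, property $1)$ thus holds exactly when $\nu \leq 0$ or $\nu > 3$. For $\beta_n = (n+1)^3 \log^s(n+2)$, it holds exactly when $s > 1$.
\medskip

When $\beta$ is bounded, every symbol belongs to $H^2(\beta)$, and $1)$ says that all composition operators are bounded. That case is due to Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza. They first showed \cite[Theorem~1.1]{LLQR-first} that, among essentially decreasing weights, it is characterized by the $\Delta_2$-condition $\beta_{2n} \geq \delta \beta_n$. They then removed the monotonicity assumption \cite[Theorem~1.2]{LLQR-APDE}: all composition operators are bounded precisely when $\beta$ is essentially decreasing and slowly oscillating. Later work has dealt with compactness and Schatten classes \cite{CDS}, and with $\ell^p$ analogues \cite{CZ}.

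Unbounded weights are considered by the same four authors in \cite{LLQR-questions}. They prove there that $1)$ forces slow oscillation, provided that $\beta_n^{1/n} \to 1$. They also state that slow oscillation together with $\sum 1/\beta_n < \infty$ implies $1)$. This last statement conflicts with Theorem~\ref{main}, and Section~\ref{sec: remarks} contains an explicit counterexample to it.
\medskip

A second question left unsettled in \cite{LLQR-first} and \cite{LLQR-APDE} concerns the symbols vanishing at $0$. Their composition operators are \emph{uniformly} bounded if and only if $\beta$ is essentially decreasing \cite[Proposition~3.2]{LLQR-APDE}. Without uniformity, it was known to be necessary that $\beta$ be bounded, and sufficient that $\beta$ be weakly decreasing with a polynomial lower bound \cite[Proposition~3.1 and Theorem~3.3]{LLQR-APDE}. We close this gap.

\begin{theorem} \label{origin}
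Let $\beta$ be any weight. All symbols vanishing at $0$ induce bounded composition operators on $H^2(\beta)$ if and only if $\beta$ is weakly decreasing.
\end{theorem}

The proof works equally well for two weights $\beta$ and $\gamma$. For $\lambda > 0$, put
\[
M_\lambda(\beta, \gamma) = \sup \{ \gamma_m / \beta_n \, ; \ n \geq 0, \ m \geq \lambda n \} \, .
\]

\begin{theorem} \label{two}
Let $\beta$ and $\gamma$ be weights.
\begin{itemize}
\item[$1)$] $C_\phi$ maps $H^2(\beta)$ into $H^2(\gamma)$ for every symbol $\phi$ if and only if $M_\lambda(\beta, \gamma) < \infty$ for every $\lambda > 0$.
\item[$2)$] $C_\phi$ maps $H^2(\beta)$ into $H^2(\gamma)$ for every symbol $\phi$ with $\phi(0) = 0$ if and only if $\sup_n \gamma_n/\beta_n < \infty$ and $M_\lambda(\beta, \gamma) < \infty$ for every $\lambda > 1$.
\end{itemize}
\end{theorem}

For $\gamma = \beta$, part $2)$ is Theorem~\ref{origin}. Part $1)$ then gives back \cite[Theorem~1.1]{LLQR-first} and \cite[Theorem~1.2]{LLQR-APDE}, as far as the class of all symbols is concerned, with no use of stationary phase asymptotics.
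\smallskip

Sufficiency is proved in Section~\ref{sec: suff} and necessity in Section~\ref{sec: nec}. The common tool for necessity is Lemma~\ref{main lemma}, which produces one symbol whose powers have large Taylor coefficients at infinitely many prescribed places.

\section{Definitions and preliminary facts}

We write $\| \cdot \|_q$ for the norm of $L^q(\T)$, where the unit circle $\T$ carries its normalized measure, and $\hat u(k)$ for the Fourier coefficients of $u \in L^1(\T)$. Intervals of $(-\pi, \pi)$ are identified with arcs of $\T$. The disk algebra is denoted by $A(\D)$. The value of the constant $C$ may change from line to line.

\begin{definition} \label{def}
A sequence $\beta$ of positive numbers is called:
\begin{itemize}
\item[$1)$] \emph{essentially decreasing} if $\beta_m \leq C \beta_n$ whenever $m \geq n$;
\item[$2)$] \emph{weakly decreasing} if for each $\lambda > 1$ there is $C_\lambda$ with $\beta_m \leq C_\lambda \beta_n$ whenever $m \geq \lambda n$;
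\item[$3)$] \emph{of moderate growth} if $\beta_m \leq C \beta_n$ whenever $n \leq m \leq 2n$;
\item[$4)$] \emph{slowly oscillating} if both $\beta$ and $1/\beta$ are of moderate growth.
\end{itemize}
\end{definition}

Notions $1)$, $2)$ and $4)$ are those of \cite{LLQR-APDE}. If $\beta$ is of moderate growth, iteration yields $\alpha > 0$ such that
\begin{equation} \label{growth}
\beta_m \leq C \Big( \frac{m+1}{n+1} \Big)^{\alpha} \beta_n \qquad \text{for } 0 \leq n \leq m \, .
\end{equation}
In particular $\beta_m = O(m^\alpha)$, and multiplication by $z$ is bounded on $H^2(\beta)$.

If $C_\phi$ maps $H^2(\beta)$ into $H^2(\gamma)$, it is bounded, by the closed graph theorem. Testing it on $z^n$ gives
\begin{equation} \label{test}
|\hat{\phi^n}(m)| \, \sqrt{\gamma_m / \beta_n} \leq \| C_\phi \| \qquad \text{for all } m, n \geq 0 \, .
\end{equation}

We use two classical forms of Littlewood's subordination principle \cite[Chapter~1]{Duren}. Every $C_\phi$ is bounded on the Hardy space $H^2$; and if $\phi(0) = 0$, then $\| F \circ \phi \|_q \leq \| F \|_q$ for $F \in H^q$ and $1 \leq q \leq \infty$. For Theorem~\ref{main} we also need the following result on the automorphisms $T_a(z) = (a+z)/(1 + \bar a z)$, $a \in \D$.

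\begin{theorem}[{\cite[Theorem~1.1]{LLQR-APDE}}] \label{auto}
Let $\beta$ be a weight. If $C_{T_a}$ is bounded on $H^2(\beta)$ for one $a \in \D \setminus \{0\}$, then $\beta$ is slowly oscillating. If $\beta$ is slowly oscillating, then $C_{T_a}$ is bounded on $H^2(\beta)$ for all $a \in \D$.
\end{theorem}

\section{Sufficient conditions for boundedness} \label{sec: suff}

\subsection{Arbitrary symbols}

\begin{theorem} \label{suff two}
In both parts of Theorem~\ref{two}, the conditions on the weights are sufficient.
\end{theorem}

We follow the scheme of \cite[Theorem~3.6]{LLQR-first}: a Hilbert--Schmidt piece is removed from the matrix of $C_\phi$, and the rest is handled by triangularity. The next lemma is a two-weight form of Kacnel'son's theorem \cite{Kacnelson} and of its variant \cite[Lemma~3.8]{LLQR-first}.

\begin{lemma} \label{triangular}
Let $A = (a_{m,n})$ be a bounded operator on $\ell^2$, and suppose that $\gamma_m \leq M \beta_n$ whenever $a_{m,n} \neq 0$. Then, for every finitely supported sequence $x$,
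\[
\sum_m \gamma_m |(Ax)_m|^2 \leq M \, \| A \|^2 \sum_n \beta_n |x_n|^2 \, .
\]
\end{lemma}

\begin{proof}
Let $t > 0$. If $\gamma_m > t$, then $(Ax)_m$ only involves the $x_n$ for which $M \beta_n > t$. Hence
\[
\sum_{m \, : \, \gamma_m > t} |(Ax)_m|^2 \leq \| A \|^2 \sum_{n \, : \, M \beta_n > t} |x_n|^2 \, .
\]
Integrate this over $t \in (0, \infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff two}]
In part $2)$, rotations are covered by the condition $\sup_n \gamma_n/\beta_n < \infty$, so we exclude them. Define $\rho > 0$ by $\max_{|z| = 1/\e} |\phi(z)| = \e^{-\rho}$. In part $2)$, the Schwarz lemma gives $\rho > 1$. In both parts we can therefore fix $\lambda \in (0, \rho)$ with $M := M_\lambda(\beta, \gamma) < \infty$. Note that $\gamma_m \leq M \beta_0$ for all $m$.

The matrix $A$ with entries $a_{m,n} = \hat{\phi^n}(m)$ is bounded on $\ell^2$, by Littlewood's principle. Write $A = A_1 + A_2$, where $A_1$ keeps the entries with $m < \lambda n$ and $A_2$ the others. For $m < \lambda n$, Cauchy's inequality gives $|a_{m,n}| \leq \e^{m - \rho n} \leq \e^{-(\rho - \lambda) n}$. By \eqref{weight},
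\[
\sum_{n} \sum_{m < \lambda n} \Big( 1 + \frac{\gamma_m}{\beta_n} \Big) |a_{m,n}|^2
\leq \sum_n (\lambda n + 1) \Big( 1 + \frac{M \beta_0}{\beta_n} \Big) \e^{-2(\rho - \lambda) n} < \infty \, .
\]
So $A_1$ is Hilbert--Schmidt, both on $\ell^2$ and from $H^2(\beta)$ to $H^2(\gamma)$. In particular $A_2$ is bounded on $\ell^2$, and Lemma~\ref{triangular} applies to it. We obtain $\| f \circ \phi \|_\gamma \leq C \| f \|_\beta$ for polynomials $f$, and then for all $f \in H^2(\beta)$ by Fatou's lemma.
\end{proof}

\subsection{Symbols belonging to the space}

\begin{theorem} \label{suff small}
Let $\beta$ be a weight of moderate growth which satisfies \eqref{small}, and let $\phi \in H^2(\beta)$ be a symbol. If $\phi(0) = 0$, or if $\beta$ is slowly oscillating, then $C_\phi$ is bounded on $H^2(\beta)$.
\end{theorem}

The proof rests on an estimate for polynomials, of the kind introduced by Moser \cite{Moser} for compositions in Sobolev spaces. For power weights, \eqref{small} corresponds to the smoothness threshold $3/2$, which is familiar in the real-variable theory \cite{BMS}.

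Fix an integer $p \geq 2$ and put
\[
L(f) = \sum_{n \geq 1} n \, |\hat f(n)| \, , \qquad Q(f) = \Big( \sum_{n \geq 1} n^{2p} |\hat f(n)|^2 \Big)^{1/2} .
\]

\begin{lemma} \label{tame}
Let $F$ and $\psi$ be polynomials such that $\psi(0) = 0$, $\psi(\D) \subseteq \D$ and $L(\psi) \leq \Lambda$, where $\Lambda \geq 1$. Then
\[
\| (F \circ \psi)^{(p)} \|_2 \leq C_p \, \Lambda^p \, \big( Q(F) + L(F) \, Q(\psi) \big) \, .
\]
\end{lemma}

\begin{proof}
For $1 \leq k \leq p$, let $\theta_k = (k-1)/(p-1)$ and $q_k = 2/\theta_k \in [2, \infty]$. Every polynomial $f$ satisfies
\begin{equation} \label{interp}
\| f^{(k)} \|_{q_k} \leq L(f)^{1 - \theta_k} Q(f)^{\theta_k} \, .
\end{equation}
Indeed, the coefficients of $f^{(k)}$ are dominated by the numbers
\[
n^k |\hat f(n)| = \big( n |\hat f(n)| \big)^{1 - \theta_k} \big( n^p |\hat f(n)| \big)^{\theta_k} ,
\]
and the exponent conjugate to $q_k$ is given by $1/q_k' = (1 - \theta_k) + \theta_k/2$. So \eqref{interp} follows from the inequalities of Hausdorff--Young and H\"older.

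By Fa\`a di Bruno's formula, $(F \circ \psi)^{(p)}$ is a sum of at most $C_p$ products
\[
P = (F^{(k)} \circ \psi) \, \psi^{(l_1)} \cdots \psi^{(l_k)} \, , \qquad l_i \geq 1 \, , \quad l_1 + \cdots + l_k = p \, .
\]
For each of them, $\theta_k + \theta_{l_1} + \cdots + \theta_{l_k} = 1$. H\"older's inequality, Littlewood's principle in $H^{q_k}$ and \eqref{interp} give
\[
\| P \|_2 \leq \| F^{(k)} \|_{q_k} \prod_{i=1}^k \| \psi^{(l_i)} \|_{q_{l_i}}
\leq \Lambda^p \, Q(F)^{\theta_k} \big( L(F) \, Q(\psi) \big)^{1 - \theta_k} .
\]
The last expression is at most $\Lambda^p \big( Q(F) + L(F) Q(\psi) \big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff small}]
By \eqref{small} and the Cauchy--Schwarz inequality,
\begin{equation} \label{Lip}
L(f) \leq C \, \| f \|_\beta \qquad \text{for } f \in H^2(\beta) \, .
\end{equation}

\noindent {\bf First case: $\phi(0) = 0$.} Choose $p \geq 2$ with $2p \geq \alpha$, where $\alpha$ is as in \eqref{growth}, and let $\Lambda = \max(1, L(\phi))$. Let $f \in H^2(\beta)$, and write $f \circ \phi = \sum_m d_m z^m$.

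For $N \geq 1$, denote by $f_N$ and $\phi_N$ the Taylor polynomials of order $N$ of $f$ and $\phi$. We have $\| \phi - \phi_N \|_\infty \leq \Lambda/N$. Put
\[
r = 1 + \Lambda/N \, , \qquad \psi = \phi_N / r \, , \qquad F(z) = f_N(rz) \, .
\]
Then $\psi$ satisfies the assumptions of Lemma~\ref{tame}, and $Q(\psi) \leq Q(\phi_N)$. Since $r^N \leq \e^\Lambda$, we have $L(F) \leq \e^\Lambda L(f)$ and $Q(F) \leq \e^\Lambda Q(f_N)$. Since $\phi(0) = 0$, the polynomial $F \circ \psi = f_N \circ \phi_N$ has the same coefficients as $f \circ \phi$ up to order $N$. Lemma~\ref{tame} therefore gives
\begin{equation} \label{partial}
\sum_{p \leq m \leq N} m^{2p} |d_m|^2 \leq C \sum_{1 \leq n \leq N} n^{2p} \big( |\hat f(n)|^2 + L(f)^2 |\hat \phi(n)|^2 \big) \, ,
\end{equation}
with $C$ depending only on $p$ and $\Lambda$.

The sequence $w_n = \sup_{m \geq n} \beta_m m^{-2p}$, $n \geq 1$, is non-increasing, and \eqref{growth} shows that $\beta_n \leq n^{2p} w_n \leq C \beta_n$. As \eqref{partial} holds for every $N$, Abel summation allows us to insert the factor $w_m$ on its left side and $w_n$ on its right side. Letting $N \to \infty$, we get
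\[
\sum_{m \geq p} \beta_m |d_m|^2 \leq C \big( \| f \|_\beta^2 + L(f)^2 \| \phi \|_\beta^2 \big) \, .
\]
For $m < p$, we have $|d_m| \leq \sum_{n < p} |\hat f(n)| \leq C \| f \|_\beta$. In view of \eqref{Lip}, $C_\phi$ is bounded.
\smallskip

\noindent {\bf Second case: $\beta$ is slowly oscillating.} The first case applies to the symbol $z \phi$, so that $\| z^n \phi^n \|_\beta^2 \leq C \beta_n$. Take $\alpha$ such that \eqref{growth} holds for both $\beta$ and $1/\beta$. Then $\beta_k \leq C (n+1)^\alpha \beta_{k+n}$ for all $k, n \geq 0$, whence
\[
\| \phi^n \|_\beta^2 \leq C (n+1)^\alpha \| z^n \phi^n \|_\beta^2 \leq C (n+1)^{2 \alpha} \, .
\]
Let $a = \phi(0)$. The coefficients of $T_{-a}$ decay geometrically, so the series $\sigma = T_{-a} \circ \phi = \sum_n \hat{T_{-a}}(n) \, \phi^n$ converges in $H^2(\beta)$. As $\sigma(0) = 0$, the operator $C_\sigma$ is bounded, by the first case. So is $C_{T_a}$, by Theorem~\ref{auto}, and $C_\phi = C_\sigma C_{T_a}$.
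\end{proof}

\section{Necessity of the conditions} \label{sec: nec}

\subsection{Main lemma and proof of Theorems~\ref{origin} and~\ref{two}}

For a single pair $m > n$, the symbol $z \big( (1 + z^{m-n})/2 \big)^{1/n}$ used in \cite[Proposition~3.2]{LLQR-first} has an $n$-th power with a large $m$-th coefficient. We need one symbol which does this for infinitely many pairs. The closest earlier result is in \cite[Section~5]{LLQR-APDE}, where an unbounded composition operator is shown to exist for each slowly oscillating weight that is not essentially decreasing. For such a weight, $\beta_m/\beta_n$ can only be large when $m/n$ is large. Here we must allow bounded ratios $m/n$, and we must also be able to keep the symbol in $H^2(\beta)$ when $\beta$ is unbounded.

\begin{lemma} \label{main lemma}
Let $\lambda > 0$, and let $a \in [0,1)$ satisfy $\frac{1-a}{1+a} < \lambda$. Let $m_j$, $n_j$ be positive integers with $n_j \to \infty$ and $m_j \geq \lambda n_j$, and let $K_j \to +\infty$.
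\begin{itemize}
\item[$1)$] There is $g \in A(\D)$, with $\Re g \geq 0$, such that the symbol $\phi = T_a \, \e^{-g}$ satisfies
\[
\sup_j K_j \, |\hat{\phi^{n_j}}(m_j)| = \infty \, .
\]
\item[$2)$] Suppose in addition that $m_j/n_j \to \infty$, and that $\beta$ is a weight of moderate growth with
\begin{equation} \label{cheap}
\max_{n_j \leq k \leq 2 m_j} \beta_k = o(n_j^2) \, .
\end{equation}
Then $g$ can be taken in $H^2(\beta)$.
\end{itemize}
\end{lemma}

When $\lambda > 1$ we may take $a = 0$, and then $\phi = z \, \e^{-g}$ vanishes at $0$. The proof of the lemma is given in Section~\ref{sec: proof lemma}.

\begin{proof}[Proof of Theorems~\ref{origin} and~\ref{two}]
By Theorem~\ref{suff two}, only the necessity in Theorem~\ref{two} remains. Assume that $C_\phi$ maps $H^2(\beta)$ into $H^2(\gamma)$ for all symbols vanishing at $0$. The symbol $z$ gives $\sup_n \gamma_n/\beta_n < \infty$. Moreover $\gamma$ is bounded. Otherwise we could find $1 \leq k_1 < k_2 < \cdots$ with $\gamma_{k_j} \geq 4^j$, and the symbol $\phi = \sum_{j \geq 1} 2^{-j} z^{k_j} = C_\phi(z)$ would not be in $H^2(\gamma)$.

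Suppose that $M_\lambda(\beta, \gamma) = \infty$ for some $\lambda > 0$. Choose $m_j \geq \lambda n_j$ such that $K_j := (\gamma_{m_j}/\beta_{n_j})^{1/2} \to \infty$. Since $\gamma$ is bounded, $\beta_{n_j} \to 0$, so $n_j \to \infty$. Lemma~\ref{main lemma} provides a symbol $\phi$ for which the left side of \eqref{test} is unbounded, so that $C_\phi$ does not map $H^2(\beta)$ into $H^2(\gamma)$. This proves part $1)$. If $\lambda > 1$, we can have $\phi(0) = 0$, and this proves part $2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Most of the work lies in the next statement, which only involves symbols vanishing at $0$.

\begin{theorem} \label{dichotomy}
Let $\beta$ be a weight of moderate growth. Every symbol $\phi \in H^2(\beta)$ with $\phi(0) = 0$ induces a bounded composition operator on $H^2(\beta)$ if and only if $\beta$ is essentially decreasing or satisfies \eqref{small}.
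\end{theorem}

\begin{proof}
Sufficiency follows from Theorems~\ref{origin} and~\ref{suff small}. Conversely, assume that all these operators are bounded.

If $\beta$ is bounded, all symbols lie in $H^2(\beta)$, so $\beta$ is weakly decreasing by Theorem~\ref{origin}. Thus $\beta_m \leq C \beta_n$ for $m \geq 2n$. Moderate growth gives the same for $n \leq m \leq 2n$, and $\beta$ is essentially decreasing. From now on $\beta$ is unbounded, and we prove \eqref{small}.
\medskip

\noindent {\bf First step.} We claim that
\begin{equation} \label{quadratic}
\inf_{n \geq 1} \beta_n / n^2 > 0 \, .
\end{equation}
If not, there are integers $n_j \to \infty$ with $\eps_j := \beta_{n_j}/n_j^2 \to 0$ and $\eps_j < 1$. As $\beta$ is unbounded, there is a least integer $m_j > n_j$ with $\beta_{m_j} \geq \sqrt{\eps_j} \, n_j^2$. Then $\beta_k < \sqrt{\eps_j} \, n_j^2$ for $n_j \leq k < m_j$. Applying \eqref{growth} from the index $m_j - 1$, we get
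\[
\beta_k \leq C \sqrt{\eps_j} \, n_j^2 \qquad \text{for } n_j \leq k \leq 2 m_j \, ,
\]
so \eqref{cheap} holds. Furthermore $K_j := (\beta_{m_j}/\beta_{n_j})^{1/2} \geq \eps_j^{-1/4} \to \infty$, and by \eqref{growth} this forces $m_j/n_j \to \infty$. After dropping finitely many indices, we apply Lemma~\ref{main lemma} with $\lambda = 2$ and $a = 0$. We obtain $g \in A(\D) \cap H^2(\beta)$ such that $\phi = z \, \e^{-g}$ is a symbol and, by \eqref{test}, $C_\phi$ is unbounded. In particular $g$ is not constant.

To reach a contradiction, it suffices to show that $\phi \in H^2(\beta)$. For $R > 2 \| g \|_\infty$, the function $\sigma = (g - g(0))/R$ is a symbol in $H^2(\beta)$ vanishing at $0$, so $C_\sigma$ is bounded. The entire function $E(z) = \e^{-g(0) - Rz}$ belongs to $H^2(\beta)$, because $\beta_n = O(n^\alpha)$. Hence $\e^{-g} = E \circ \sigma \in H^2(\beta)$, and $\phi = z \, \e^{-g} \in H^2(\beta)$. This proves \eqref{quadratic}.
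\medskip

\noindent {\bf Second step.} We now use a known principle: on a space of H\"older functions, the symbol of a bounded composition operator has a finite angular derivative wherever it touches $\T$ (see \cite{MacCluer} and \cite[Chapter~4]{CM}). We give the argument in the form needed here.

By \eqref{quadratic} and the Cauchy--Schwarz inequality, every $f \in H^2(\beta)$ has absolutely summable coefficients and, for $0 < r < 1$,
\begin{equation} \label{Holder}
|f(1) - f(r)|^2 \leq C \, \| f \|_\beta^2 \sum_{n \geq 1} \frac{\min \big( 1, n(1-r) \big)^2}{n^2} \leq C \, (1-r) \, \| f \|_\beta^2 \, .
\end{equation}

Suppose that \eqref{small} fails, that is, $(n/\sqrt{\beta_n}) \notin \ell^2$. Then there are numbers $c_n \geq 0$, $n \geq 1$, with $\sum c_n^2 \beta_n < \infty$ and $\sum n c_n = \infty$. The sum $\sum c_n$ is finite, and we normalize it to be $1$. So $\phi(z) = \sum_{n \geq 1} c_n z^n$ is a symbol in $H^2(\beta)$ vanishing at $0$, and $C_\phi$ is bounded.

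This $\phi$ is an increasing homeomorphism of $[0,1]$, with $\phi(r) < r$ on $(0,1)$, and
\[
\frac{1 - \phi(r)}{1 - r} = \sum_{n \geq 1} c_n (1 + r + \cdots + r^{n-1}) \longrightarrow \infty \qquad \text{as } r \to 1 \, .
\]
Define $r_0 = 1/2$ and $r_{k+1} = \phi^{-1}(r_k)$. The sequence $(r_k)$ increases to a fixed point of $\phi$, which must be $1$. Hence $(1 - r_{k+1})/(1 - r_k) \to 0$, so that $1 - r_k$ tends to $0$ faster than any geometric sequence. The $k$-th iterate $C_\phi^k(z)$ of $\phi$ takes the value $1$ at $1$ and the value $1/2$ at $r_k$. Applying \eqref{Holder} to it gives
\[
1/4 \leq C \, (1 - r_k) \, \| C_\phi \|^{2k} \beta_1 \longrightarrow 0 \, ,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$2) \Rightarrow 1)$. If $\beta$ is slowly oscillating and essentially decreasing, then $M_\lambda(\beta, \beta) < \infty$ for every $\lambda > 0$, by \eqref{growth} for $1/\beta$, and Theorem~\ref{suff two} applies. If $\beta$ is slowly oscillating and satisfies \eqref{small}, Theorem~\ref{suff small} applies.
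\smallskip

$1) \Rightarrow 2)$. The polynomial symbol $\phi = (z + z^2)/2$ lies in $H^2(\beta)$, and $\hat{\phi^n}(m) \geq 2^{-n}$ for $n \leq m \leq 2n$. By \eqref{test}, $\beta_m \leq C \, 4^n \beta_n$ in that range. Using this for $n = 1, 2, \ldots, 2^j$, we find
\[
\beta_m \leq C^{j+1} 16^m \beta_1 \qquad \text{for } 2^j \leq m \leq 2^{j+1} \, .
\]
Hence $\limsup \beta_m^{1/m} \leq 16$, and $T_a \in H^2(\beta)$ for $a = 1/5$. Thus $C_{T_a}$ is bounded, and $\beta$ is slowly oscillating by Theorem~\ref{auto}. Theorem~\ref{dichotomy} gives the rest of $2)$.
\end{proof}

\subsection{Proof of Lemma~\ref{main lemma}} \label{sec: proof lemma}

We multiply $T_a$ successively by factors $\e^{-h/n}$, each of which creates one large coefficient. The real parts of the functions $h$ are carried by disjoint arcs. In this way, the symbol built so far still has modulus $1$ on the next arc, and its argument still moves there at a speed less than $\lambda$.

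For a real function $v \in C^\infty(\T)$, let
\[
\Her v(z) = \frac{1}{2\pi} \int_{-\pi}^{\pi} \frac{\e^{is} + z}{\e^{is} - z} \, v(s) \, ds = \hat v(0) + 2 \sum_{k \geq 1} \hat v(k) z^k \, .
\]
This function is analytic in $\D$ and smooth on $\overline{\D}$, and $\Re \Her v = v$ on $\T$. At a point $z \in \overline \D$ whose distance from the support of $v$ is at least $d > 0$, differentiation of the integral gives
\begin{equation} \label{far}
|(\Her v)'(z)| \leq 2 \, \| v \|_\infty / d^2 \, .
\end{equation}
We shall also use the inequality
\begin{equation} \label{exp}
|\e^{-x} - \e^{-y}| \leq |x - y| \qquad \text{for } \Re x \geq 0, \ \Re y \geq 0 \, .
\end{equation}

One step of the construction is as follows.

\begin{lemma} \label{step}
Let $\sigma \in A(\D)$ with $\| \sigma \|_\infty \leq 1$, and let $J \subset (-\pi, \pi)$ be a compact interval of positive length. Assume that $\sigma(\e^{it}) = \e^{i \psi(t)}$ on $J$, where $\psi$ is real, of class $C^\infty$, and $\max_J |\psi'| < \lambda$.

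Then there are $\delta > 0$, $c > 0$ and $n_0$ with the following property. For all integers $n \geq n_0$ and $m \geq \lambda n$, there is a smooth function $v \geq 0$, supported in $J$, such that $h = \Her v$ satisfies:
\begin{itemize}
\item[{\rm a)}] $\| h \|_\infty \leq 1$;
\item[{\rm b)}] the $m$-th Taylor coefficient of $\sigma^n \e^{-h}$ has modulus at least $\delta$;
\item[{\rm c)}] for each weight $\beta$ of moderate growth, $\| h \|_\beta^2 \leq C \big( 1 + \max_{cm \leq k \leq 2m} \beta_k \big)$, with $C$ independent of $m$ and $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $c \in (0, 1/2)$ with $|\psi'| \leq (1 - 2c) \lambda$ on $J$. Fix a non-zero smooth function $\chi \geq 0$, supported in the interior of $J$, and scaled so that $\| \Her \chi \|_\infty \leq 1/4$. In particular $\chi \leq 1/4$. Put $\delta = \hat \chi(0)/2$. For $n \geq 1$ and $m \geq \lambda n$, define
\[
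u(t) = \chi(t) \, \e^{i (m t - n \psi(t))} \quad \text{on } J \, , \qquad u = 0 \quad \text{elsewhere.}
\]

\noindent {\bf First step: the spectrum of $u$.} For every integer $s \geq 1$,
\begin{equation} \label{decay}
|\hat u(k)| \leq C_s \, (m + |k|)^{-s} \qquad \text{for } k \in \Z \setminus [cm, 2m] \, ,
\end{equation}
with $C_s$ independent of $m$, $n$ and $k$. To see this, write $\hat u(k) = \frac{1}{2\pi} \int_J \chi \, \e^{i \Phi} \, dt$, where $\Phi(t) = (m - k) t - n \psi(t)$. Since $n |\psi'| \leq (1 - 2c) m$, we have $|\Phi'| \geq 2cm - k$ when $k < cm$, and $|\Phi'| \geq k - 2(1-c) m \geq ck$ when $k > 2m$. In both cases
\[
|\Phi'| \geq \frac{c}{2} \, (m + |k|) \, .
\]
Thus $\Psi = \Phi/(m + |k|)$ satisfies $|\Psi'| \geq c/2$. As $n \leq m/\lambda$, each derivative of $\Psi$ is bounded on $J$ independently of $m$, $n$ and $k$. Integrating by parts $s$ times in $\int_J \chi \, \e^{i (m + |k|) \Psi} \, dt$ gives \eqref{decay}.
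\medskip

\noindent {\bf Second step: a family of candidates.} For $\omega \in \T$, let
\[
v_\omega = \chi + \Re(\omega u) \, , \qquad h_\omega = \Her v_\omega \, .
\]
The function $v_\omega$ is smooth, non-negative and supported in $J$, and
\begin{equation} \label{h omega}
h_\omega(z) = \Her \chi(z) + \Re \big( \omega \hat u(0) \big) + \sum_{k \geq 1} \Big( \omega \, \hat u(k) + \overline{\omega \, \hat u(-k)} \Big) z^k \, .
\end{equation}
Comparing this with the Fourier series of $\omega u$, and using \eqref{decay} with $s = 2$, we get
\begin{equation} \label{approx}
|h_\omega - \Her \chi - \omega u| \leq 2 \sum_{k \leq 0} |\hat u(k)| \leq \frac{C}{m} \leq \frac{\delta}{2} \qquad \text{on } \T \, ,
\end{equation}
provided that $n \geq n_0$, with $n_0$ large enough. Since $|u| \leq 1/4$ and $\delta \leq 1/8$, every $h_\omega$ satisfies a).

If $\beta$ is of moderate growth, then $\beta_k = O(k^\alpha)$, so $\| \Her \chi \|_\beta < \infty$. By Parseval's formula and \eqref{decay} with $s$ large,
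\[
\sum_{k \in \Z} |\hat u(k)|^2 \beta_{|k|} \leq \max_{cm \leq k \leq 2m} \beta_k + C \, .
\]
In view of \eqref{h omega}, every $h_\omega$ satisfies c).
\medskip

\noindent {\bf Third step: the choice of $\omega$.} Consider the entire function
\[
G(w) = \frac{1}{2\pi} \int_{-\pi}^{\pi} \sigma(\e^{it})^n \exp \big( - \Her \chi(\e^{it}) - w \, u(t) \big) \, \e^{-imt} \, dt \, , \qquad w \in \C \, .
\]
By the definition of $u$, we have $\sigma(\e^{it})^n \, u(t) \, \e^{-imt} = \chi(t)$ for all $t$. Hence
\[
G'(0) = - \frac{1}{2\pi} \int_{-\pi}^{\pi} \chi(t) \exp \big( - \Her \chi(\e^{it}) \big) \, dt \, .
\]
By \eqref{exp}, $|\e^{- \Her \chi} - 1| \leq 1/4$, so $|G'(0)| \geq \frac34 \, \hat \chi(0) = 3\delta/2$. Cauchy's inequality now provides $\omega \in \T$ with $|G(\omega)| \geq 3 \delta/2$.

On $\T$, the functions $h_\omega$ and $\Her \chi + \omega u$ both have the real part $v_\omega \geq 0$. By \eqref{exp} and \eqref{approx}, the $m$-th coefficient of $\sigma^n \e^{-h_\omega}$ differs from $G(\omega)$ by at most $\delta/2$. So $h = h_\omega$ satisfies b).
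\end{proof}

\begin{proof}[Proof of Lemma~\ref{main lemma}]
Write $T_a(\e^{it}) = \e^{i \psi_0(t)}$, with $\psi_0$ real and smooth. Since $|\psi_0'(0)| = |T_a'(1)| = \frac{1-a}{1+a} < \lambda$, there are $\eta > 0$ and $\eps \in (0,1)$ such that $|\psi_0'| \leq \lambda - 2 \eta$ on $[0, \eps]$. For $l \geq 1$, let
\[
J_l = [4^{-l} \eps, \, 2 \cdot 4^{-l} \eps] \, ,
\]
and let $d_l > 0$ be the Euclidean distance from the arc $J_l$ to the union of the arcs $J_k$, $k > l$.

Starting from $\sigma_0 = T_a$, we construct by induction indices $j_l$, numbers $\delta_l > 0$, and functions $h_l = \Her v_l$, where $v_l \geq 0$ is smooth and supported in $J_l$, and $\| h_l \|_\infty \leq 1$. With the notation
\[
N_l = n_{j_l} \, , \qquad \sigma_l = \sigma_{l-1} \, \e^{-h_l/N_l} \, ,
\]
we require that
\begin{gather}
|\hat{\sigma_l^{N_l}}(m_{j_l})| \geq \delta_l \, , \qquad K_{j_l} \, \delta_l \geq l \, , \label{req 1} \\
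N_l \geq 2^l \, , \qquad N_l \geq \frac{2^{l+1}}{\eta \, d_l^2} \, , \qquad N_l \geq \frac{2^l N_k}{\delta_k} \quad \text{for } 1 \leq k < l \, , \label{req 2}
\end{gather}
and, under the assumptions of part $2)$, that
\begin{equation} \label{req 3}
\| h_l \|_\beta \leq 2^{-l} N_l \, .
\end{equation}

Suppose that this is done up to the rank $l - 1$. For $k < l$, the function $h_k$ is purely imaginary on $J_l$. So $\sigma_{l-1}(\e^{it}) = \e^{i \psi(t)}$ on $J_l$, with
\[
\psi(t) = \psi_0(t) - \sum_{k < l} \frac{\Im h_k(\e^{it})}{N_k} \, \cdot
\]
As $\| v_k \|_\infty \leq 1$, we deduce from \eqref{far} and \eqref{req 2} that, on $J_l$,
\[
|\psi'| \leq \lambda - 2 \eta + \sum_{k < l} \frac{2}{N_k d_k^2} \leq \lambda - \eta \, .
\]
Lemma~\ref{step} therefore applies to $\sigma_{l-1}$ and $J_l$, and gives constants $\delta_l$ and $c_l$. For every large $j$, it also gives a function $h$ attached to the pair $(m_j, n_j)$.

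We check that $j_l = j$ and $h_l = h$ are suitable as soon as $j$ is large enough. Since $\sigma_l^{N_l} = \sigma_{l-1}^{N_l} \e^{-h_l}$, the first inequality of \eqref{req 1} is b). The other conditions in \eqref{req 1} and \eqref{req 2} hold because $K_j \to \infty$ and $n_j \to \infty$. Under the assumptions of part $2)$, we have $c_l m_j \geq n_j$ for large $j$, so c) and \eqref{cheap} give $\| h \|_\beta = o(n_j)$ as $j \to \infty$. Hence \eqref{req 3} holds as well, and the induction is complete.
\smallskip

Now put
\[
g = \sum_{l \geq 1} \frac{h_l}{N_l} \, , \qquad \phi = T_a \, \e^{-g} \, .
\]
The series converges in $A(\D)$, and also in $H^2(\beta)$ when \eqref{req 3} holds. We have $\Re g \geq 0$, so $|\phi| \leq |T_a| < 1$ in $\D$. As $\phi$ vanishes at $-a$ only, it is a symbol. For each $k \geq 1$, \eqref{exp} and \eqref{req 2} give
\[
\| \phi^{N_k} - \sigma_k^{N_k} \|_\infty \leq N_k \sum_{l > k} \frac{1}{N_l} \leq \delta_k \sum_{l > k} 2^{-l} \leq \frac{\delta_k}{2} \, \cdot
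\]
With \eqref{req 1}, we conclude that $K_{j_k} \, |\hat{\phi^{N_k}}(m_{j_k})| \geq K_{j_k} \delta_k/2 \geq k/2$ for every $k$.
\end{proof}

\section{Concluding remarks} \label{sec: remarks}

\subsection{The condition $\sum 1/\beta_n < \infty$}

It is stated in \cite[Section~2.3]{LLQR-questions} (we refer to the arXiv version dated May 2024) that property $1)$ of Theorem~\ref{main} holds for every slowly oscillating weight with $\sum 1/\beta_n < \infty$. The following counterexample does not depend on our results.

Take $\beta_n = (n+1)^2$, and let $\phi_s(z) = 1 - (1-z)^s$ for $0 < s < 1$. The coefficients $\hat{\phi_s}(n)$, $n \geq 1$, are positive, have sum $1$, and are comparable to $n^{-1-s}$. So $\phi_s$ is a symbol vanishing at $0$, and it belongs to $H^2(\beta)$ if and only if $s > 1/2$. Thus $\phi_{2/3} \in H^2(\beta)$, whereas
\[
C_{\phi_{2/3}}(\phi_{2/3}) = \phi_{4/9} \notin H^2(\beta) \, .
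\]

The argument of \cite{LLQR-questions} passes through an algebra of functions analytic in a disk $R \D$ with $R > 1$, and takes the spectrum of $\phi$ in that algebra to be $\overline{\phi(\D)}$. That spectrum in fact contains $\phi(R \D)$. No result of \cite{LLQR-questions} is used in the present paper.

\subsection{Symbols in $H^2(\beta)$ vanishing at $0$}

One can impose both restrictions at once, and ask for the weights such that $C_\phi$ is bounded whenever $\phi \in H^2(\beta)$ and $\phi(0) = 0$. Theorem~\ref{origin} answers this for all bounded weights, and Theorem~\ref{dichotomy} for all weights of moderate growth. We have no characterization for unbounded weights that are not of moderate growth.

\end{document}
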